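Claude

*Autonomous unpublished manuscript*

*Analyse fonctionnelle / Functional analysis*

# Skew-amenable groups and concentration on spheres of Banach spaces

**Abstract** — We prove that a topological group $G$ is skew-amenable if and only if the pair $(\mathbb S_X,G)$ has Milman's concentration property for every strongly continuous isometric representation of $G$ in an infinite-dimensional Banach space $X$. This applies in particular to amenable discrete and locally compact groups, for which the result was known in Hilbert spaces. We also determine which individual groups of linear isometries have the property, and obtain an equivariant Dvoretzky–Milman theorem.

## Groupes moyennables en biais et concentration sur les sphères des espaces de Banach

**Résumé** — Nous caractérisons les groupes topologiques moyennables en biais par la propriété de concentration de leurs représentations isométriques dans les espaces de Banach de dimension infinie. Nous obtenons aussi un critère pour une représentation donnée et un théorème de Dvoretzky–Milman équivariant.

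### Version française abrégée

Pestov a relié la moyennabilité à l'existence de points fixes dans le compactifié de Samuel d'une sphère hilbertienne. Nous montrons que la structure hilbertienne est superflue.

**Théorème.** — *Un groupe topologique $G$ est moyennable en biais si et seulement si chacune de ses représentations isométriques fortement continues dans un espace de Banach $X$ de dimension infinie fixe un point du compactifié de Samuel de $\mathbb S_X$.*

L'outil principal est une inégalité de variance pour les sommes de vecteurs aléatoires à coefficients exponentiels symétriques, valable pour toute norme. Les espaces réflexifs ne suffisent pas pour la réciproque.

---

## §0. Introduction

Gromov and Milman [GrM, M2] showed that concentration of measure can produce fixed points in compactifications of infinite-dimensional spheres. We study this effect in arbitrary Banach spaces.

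Let a group $G$ act by linear isometries on a Banach space $X$ with unit sphere $\mathbb S_X$, and let $\mathcal O_\varepsilon(A)$ be the $\varepsilon$-neighbourhood of a set $A$ in $\mathbb S_X$. Call $A$ *essential* if $\bigcap_{g\in F}g\,\mathcal O_\varepsilon(A)\ne\emptyset$ for all finite $F\subseteq G$ and all $\varepsilon>0$. The pair $(\mathbb S_X,G)$ has the *concentration property* if each finite cover of the sphere has an essential member.

The closest earlier results are the following three.

1. A discrete group is amenable exactly when all of its infinite-dimensional unitary representations have the concentration property (Pestov [P1]).
2. The same holds for locally compact groups and strongly continuous representations. A single unitary representation has the property exactly when it has a non-zero invariant vector, or is infinite-dimensional and all its subrepresentations of finite codimension are amenable in the sense of Bekka (Pestov [P2]).
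3. Strongly continuous unitary representations of a skew-amenable group are amenable in the sense of Bekka (Giordano and Pestov [GP, Prop. 4.5]). By (2), the infinite-dimensional ones have the concentration property.

Here a topological group is *skew-amenable* if there is a left-invariant mean on its bounded left uniformly continuous functions, that is, those for which $|f(s)-f(t)|$ is small when $s^{-1}t$ is near $e$. For locally compact groups and for SIN groups this is the same as amenability; see [JS]. In general it is not. The group $U(\ell_2)$ with the strong topology is amenable, yet its sphere lacks the concentration property [P1].

Two questions remain. *Is the Hilbert structure needed? Which topological groups have the concentration property in all their representations?*

Theorem 2.7 answers both: the norm can be arbitrary, and the groups are precisely the skew-amenable ones. To our knowledge, the statement for general Banach spaces is new even for discrete amenable groups. We prove it in a stronger form, in which the translates of $\mathcal O_\varepsilon(A)$ share almost Euclidean spheres of every dimension. Theorem 2.5 and Corollary 3.1 treat a single representation. Example 3.5 shows that neither Hilbert nor reflexive spaces suffice to recognise skew-amenability.

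## §1. Fixed points and tight means

Banach spaces are non-zero and real; a complex space is regarded as a real one. For a metric space $M$, let $C_u^b(M)$ be the algebra of bounded uniformly continuous real functions on $M$. A *mean on $M$* is a positive unital functional on $C_u^b(M)$.

The multiplicative means form the Samuel compactification $\sigma M$. They are limits of point evaluations, so they commute with finite minima and maxima. The concentration property is equivalent to the existence of a $G$-fixed point in $\sigma\mathbb S_X$ ([P1]; [P2, Prop. 2.1]).

For a subspace $V\subseteq X$ put $d_V(x)=\operatorname{dist}(x,V)$. For a mean $m$ on $\mathbb S_X$ set
$$\theta(m)=\inf\{m(d_V):\dim V<\infty\}.$$
We call $m$ *tight* if $\theta(m)=0$. We call $p\in\sigma\mathbb S_X$ *weakly null* if $p(\phi|_{\mathbb S_X})=0$ for all $\phi\in X^*$.

**Proposition 1.1.**

*(a) A weakly null point of $\sigma\mathbb S_X$ is not tight.*

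*(b) A tight point of $\sigma\mathbb S_X$ is the evaluation at a unit vector.*

*(c) Suppose that for every $\varepsilon>0$ and all finite sets $F\subseteq G$, $\Lambda\subseteq B_{X^*}$ and $\mathcal F$ of $1$-Lipschitz functions on $X$, some $x\in\mathbb S_X$ satisfies*
$$|f(gx)-f(x)|<\varepsilon,\qquad|\phi(x)|<\varepsilon\qquad(g\in F,\ f\in\mathcal F,\ \phi\in\Lambda).\tag{1}$$
*Then $G$ fixes a weakly null point of $\sigma\mathbb S_X$.*

*Proof.* (a) Let $p$ be weakly null and $\dim V<\infty$. Choose finitely many $\phi_i\in B_{X^*}$ such that $\psi=\max_i|\phi_i|$ satisfies $\psi(v)\ge\|v\|/2$ on $V$. For $x\in\mathbb S_X$ and $v\in V$,
$$\|x-v\|\ge\psi(v)-\psi(x)\ge\tfrac12(1-\|x-v\|)-\psi(x).$$
Thus $d_V\ge(1-2\psi)/3$ on the sphere. As $p(\psi)=0$, we get $p(d_V)\ge1/3$.

(b) Let $p$ be tight. For $V\neq0$ we have $\operatorname{dist}(\cdot,\mathbb S_V)\le2d_V$ on $\mathbb S_X$. So for each $j$ there is a finite $K\subseteq\mathbb S_X$ with $p(\operatorname{dist}(\cdot,K))<1/j$, and hence a point $y_j\in K$ with $p(\|\cdot-y_j\|)<1/j$. The sequence $(y_j)$ is Cauchy, and its limit $y$ satisfies $p(\|\cdot-y\|)=0$. Therefore $p(f)=f(y)$ for all Lipschitz $f$, and such functions are dense in $C_u^b(\mathbb S_X)$.

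(c) The vectors in (1) form a net indexed by $(\varepsilon,F,\Lambda,\mathcal F)$. Any cluster point in $\sigma\mathbb S_X$ is weakly null. It is fixed because Lipschitz functions on the sphere extend to $X$ and are dense in $C_u^b(\mathbb S_X)$. ∎

Call $A\subseteq\mathbb S_X$ *strongly essential* if, for all finite $F\subseteq G$, $\varepsilon>0$ and $k\in\mathbb N$, there is a $k$-dimensional subspace $L\subseteq X$ with
$$d_{BM}(L,\ell_2^k)\le1+\varepsilon,\qquad \mathbb S_L\subseteq\bigcap_{g\in F}g\,\mathcal O_\varepsilon(A).\tag{2}$$
Here $d_{BM}$ is the Banach–Mazur distance. The pair $(\mathbb S_X,G)$ has the *strong concentration property* if each finite cover has a strongly essential member.

For the trivial group and $\dim X=\infty$, this property is the Dvoretzky–Milman theorem. We use that theorem in its finite form ([M1]; [BL, Ch. 12], applied $r$ times):

> **(DM)** For all $k,r\in\mathbb N$ and $\delta>0$ there is an $n$ with the following property. Given $r$ functions that are $1$-Lipschitz on the unit sphere of an $n$-dimensional normed space, there is a $k$-dimensional subspace $L$ with $d_{BM}(L,\ell_2^k)\le1+\delta$ such that each function has oscillation at most $\delta$ on $\mathbb S_L$.

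## §2. Skew-amenability and concentration in Banach spaces

The Hilbert space proofs apply Lévy's inequality in almost invariant finite-dimensional subspaces. We use random sums of vectors instead. The lemmas of this section are proved in the Appendix.

For finitely supported probability measures on a metric space, let $W(\mu,\nu)$ be the supremum of $\mu(f)-\nu(f)$ over all $1$-Lipschitz $f$. The first lemma is Day's convexity argument for this distance; compare [ST, R], and [KS] for Hilbert spheres. The second is a familiar consequence of John's theorem.

**Lemma 2.1.** *Let $G$ act by isometries on a bounded metric space $M$ that has an invariant mean. For all finite $F\subseteq G$ and $\delta>0$ there is a finitely supported probability measure $\beta$ on $M$ with $W(g\beta,\beta)<\delta$ for $g\in F$.*

**Lemma 2.2.** *The unit sphere of an $n$-dimensional normed space $E$ carries a finitely supported probability measure $\tau$ with $\int\phi^2\,d\tau\le\|\phi\|^2/n$ for all $\phi\in E^*$.*

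The next lemma is the main step. Its variance bound takes into account the randomness of the vectors $x_i$ as well as that of the coefficients. This matters because $G$ almost preserves the law of the $x_i$, while it may move every individual sample far away.

**Lemma 2.3.** *Let $N\ge2$, and let $\mu$ be a finitely supported probability measure on $\mathbb S_X$ with $\int\phi^2\,d\mu\le1/N$ for all $\phi\in B_{X^*}$. Let $x_1,\dots,x_N,Z_1,\dots,Z_N$ be independent, where each $x_i$ has law $\mu$ and each $Z_i$ has density $\frac12e^{-|t|}$. Put*
$$\xi=\sum_{i=1}^NZ_ix_i,\qquad\eta=\frac{\xi}{\mathbb E\|\xi\|}.$$
*Then for every $1$-Lipschitz $f\colon X\to\mathbb R$ and every linear isometry $g$ of $X$,*
$$\operatorname{Var}f(\eta)\le\frac{36}{\log N},\qquad|\mathbb Ef(g\eta)-\mathbb Ef(\eta)|\le N\,W(g\mu,\mu).$$

We also need powers of a mean $m$ on $\mathbb S_X$. (Products of invariant means are used for concentration in a different setting in [S].) Give $\mathbb S_X^n$ the maximum metric. Put $m^1=m$ and
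$$m^n(f)=m^{n-1}\big((x_1,\dots,x_{n-1})\mapsto m(f(x_1,\dots,x_{n-1},\cdot))\big).$$
The inner function inherits the modulus of continuity of $f$, so $m^n$ is a mean on $\mathbb S_X^n$. If $m$ is invariant, then $m^n$ is invariant under the diagonal action. If $m$ is multiplicative, so is $m^n$.

For $\bar x\in\mathbb S_X^n$ and $a\in\mathbb R^n$ write
$$T_{\bar x}a=\sum_{i=1}^na_ix_i,\qquad\rho_n(\bar x)=\min_{\|a\|_1=1}\|T_{\bar x}a\|.$$
The function $\rho_n$ is $1$-Lipschitz.

**Lemma 2.4.** *If $m$ is not tight, then $m^n(\rho_n)>0$ for all $n$.*

For a finite-dimensional normed space $E$, let $\operatorname{St}(E,X)$ be the set of linear maps $T\colon E\to X$ with $\frac12\|a\|\le\|Ta\|\le2\|a\|$ for all $a\in E$. With the operator norm it is a bounded metric space, on which $G$ acts isometrically by composition.

**Theorem 2.5.** *For a group $G$ of linear isometries of a Banach space $X$, the following are equivalent.*

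1. *There is a $G$-invariant mean on $\mathbb S_X$ that is not tight.*
2. *For each $n$ there is an $n$-dimensional normed space $E$ such that $\operatorname{St}(E,X)$ has a $G$-invariant mean.*
3. *$G$ fixes a weakly null point of $\sigma\mathbb S_X$.*
4. *The pair $(\mathbb S_X,G)$ has the strong concentration property.*

*Proof.* **(1) ⇒ (2).** Let $m$ be invariant and not tight. Let $\mathcal N$ be the compact space of seminorms $q\le\|\cdot\|_1$ on $\mathbb R^n$, with the uniform metric over the $\ell_1$-ball. The map $Q\colon\mathbb S_X^n\to\mathcal N$ given by $Q(\bar x)=\|T_{\bar x}\cdot\|$ is $1$-Lipschitz and constant on $G$-orbits.

The functional $h\mapsto m^n(h\circ Q)$ is a probability measure on $\mathcal N$. By Lemma 2.4, the continuous function $q\mapsto\min_{\|a\|_1=1}q(a)$ has positive integral for this measure. So the support contains a norm $q$. Put $E=(\mathbb R^n,q)$.

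The set $\mathcal U=\{q'\in\mathcal N:q/2\le q'\le2q\}$ is a neighbourhood of $q$. Choose a Lipschitz function $h\ge0$ on $\mathcal N$ that vanishes off $\mathcal U$ and has $h(q)>0$. For $f\in C_u^b(\operatorname{St}(E,X))$ define
$$\tilde f(\bar x)=h(Q\bar x)\,f(T_{\bar x})\ \text{ if }Q\bar x\in\mathcal U,\qquad\tilde f(\bar x)=0\ \text{ otherwise}.$$
Then $\tilde f\in C_u^b(\mathbb S_X^n)$, and $f\mapsto m^n(\tilde f)/m^n(h\circ Q)$ is an invariant mean.

**(2) ⇒ (3).** We verify the hypothesis of Proposition 1.1(c). Fix $F,\Lambda,\mathcal F$ and $0<\varepsilon<1$. For $N\geq 2$, take $E$ as in (2) with $\dim E=16N$, and take $\tau$ from Lemma 2.2. Lemma 2.1 gives a finitely supported probability measure $\beta$ on $\operatorname{St}(E,X)$ with $W(g\beta,\beta)<N^{-2}$ for $g\in F$.

Let $\mu$ be the image of $\beta\otimes\tau$ under $(T,a)\mapsto Ta/\|Ta\|$. For $\phi\in B_{X^*}$,
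$$\int\phi^2\,d\mu\le4\iint\phi(Ta)^2\,d\tau(a)\,d\beta(T)\le\frac{4\cdot4}{16N}=\frac1N.$$
For fixed $a\in\mathbb S_E$, the map $T\mapsto Ta/\|Ta\|$ is equivariant and $4$-Lipschitz. Hence $W(g\mu,\mu)\le4N^{-2}$ for $g\in F$.

Let $\eta$ be the random vector of Lemma 2.3, and put $s=6/\sqrt{\log N}$. We have $\mathbb E\eta=0$ and $\mathbb E\|\eta\|=1$. Applying the lemma to $f$, $f\circ g$, $\phi$ and the norm gives
$$\mathbb E|f(g\eta)-f(\eta)|\le2s+\frac4N,\qquad\mathbb E|\phi(\eta)|\le s,\qquad\mathbb E\big|\|\eta\|-1\big|\le s$$
for $g\in F$, $f\in\mathcal F$ and $\phi\in\Lambda$.

The number of these inequalities does not depend on $N$. So for large $N$ the sum of their left-hand sides is less than $\varepsilon/3$, and at some value $y$ of $\eta$ every integrand is less than $\varepsilon/3$. Then $x=y/\|y\|$ is within $\varepsilon/3$ of $y$ and satisfies (1).

**(3) ⇒ (1)** is Proposition 1.1(a).

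**(3) ⇒ (4).** Let $p$ be a weakly null fixed point, and let $A_1,\dots,A_r$ be non-empty sets covering $\mathbb S_X$. Condition (2) of §1 becomes stronger as $F$ and $k$ grow and $\varepsilon$ decreases. Since the cover is finite, it is enough to find a suitable $A_j$ for one given triple $(F,\varepsilon,k)$.

Choose $\delta\in(0,1)$ with $3\delta<\varepsilon$ and $(1+\delta)^2/(1-\delta)\le1+\varepsilon$. Take $n$ from (DM). For $a\in\mathbb R^n$ put
$$q(a)=p^n\big(\bar x\mapsto\|T_{\bar x}a\|\big),\qquad u_j(a)=p^n\big(\bar x\mapsto\operatorname{dist}(T_{\bar x}a,A_j)\big).$$
The seminorm $q$ is a norm, because $q(a)\ge p^n(\rho_n)\|a\|_1$ and $p$ is not tight. Each $u_j$ is $1$-Lipschitz for $q$.

For $y\in X$ we have $\min_j\operatorname{dist}(y,A_j)=\big|\|y\|-1\big|$. Since $p^n$ is multiplicative, $\min_ju_j(a)=|q(a)-1|$. By (DM) there are therefore a $k$-dimensional subspace $L\subseteq(\mathbb R^n,q)$ with $d_{BM}(L,\ell_2^k)\le1+\delta$ and an index $j$ such that $u_j\le\delta$ on $\mathbb S_L$.

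By invariance, $p^n$ also takes the value $u_j(a)$ on the function $\bar x\mapsto\operatorname{dist}(g^{-1}T_{\bar x}a,A_j)$, for every $g\in G$. All the functions involved are $1$-Lipschitz in $a$ for $\|\cdot\|_1$, and $\mathbb S_L$ is compact. Approximating $p^n$ by a point evaluation, on the finitely many functions given by $F$ and a fine net of $\mathbb S_L$, we obtain $T=T_{\bar x}$ with
$$\big|\|Ta\|-1\big|\le\delta,\qquad\operatorname{dist}(g^{-1}Ta,A_j)\le2\delta\qquad(a\in\mathbb S_L,\ g\in F).$$
The space $T(L)$ is $k$-dimensional and within Banach–Mazur distance $1+\varepsilon$ of $\ell_2^k$. Each of its unit vectors $y$ satisfies $\operatorname{dist}(g^{-1}y,A_j)\le3\delta<\varepsilon$ for $g\in F$, as required.

**(4) ⇒ (3).** Given $F,\Lambda,\mathcal F,\varepsilon$, cover the sphere by finitely many sets on which every $f\in\mathcal F$ has oscillation less than $\varepsilon/3$. Let $A$ be a strongly essential member. There is a subspace $L$ with $\dim L>|\Lambda|$ and $g\,\mathbb S_L\subseteq\mathcal O_{\varepsilon/3}(A)$ for all $g\in F\cup\{e\}$. Any $x\in\mathbb S_L$ annihilated by $\Lambda$ satisfies (1), so Proposition 1.1(c) applies. ∎

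In [P1], an invariant mean on $G$ is recovered from the functions $x\mapsto\|\chi_Ax\|^2$ on the sphere of $L_2(G)$. Without Haar measure, we use instead an Arens–Eells type space in which $\|fx\|$ is almost additive in $f\geq 0$, provided $f$ varies slowly. This gives the following.

**Lemma 2.6.** *Suppose the topological group $G$ is not skew-amenable. Then there are a strongly continuous isometric representation of $G$ in an infinite-dimensional Banach space $X$, elements $g_1,\dots,g_r\in G$, and Lipschitz functions $H_1,\dots,H_r$ on $\mathbb S_X$ such that*
$$\sum_{j=1}^r\big(H_j(g_jx)-H_j(x)\big)\ge\frac12\qquad(x\in\mathbb S_X).$$

**Theorem 2.7.** *For a topological group $G$ the following are equivalent. In (2)–(4), $X$ ranges over all infinite-dimensional Banach spaces with a strongly continuous isometric representation of $G$.*

1. *$G$ is skew-amenable.*
2. *Every pair $(\mathbb S_X,G)$ has the strong concentration property.*
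3. *Every pair $(\mathbb S_X,G)$ has the concentration property.*
4. *Every sphere $\mathbb S_X$ has a $G$-invariant mean.*

*Proof.* (1) ⇒ (2). Let $\pi$ be the representation, and let $E\subseteq X$ be any $n$-dimensional subspace. The map $\iota\colon G\to\operatorname{St}(E,X)$ given by $\iota(s)=\pi(s)|_E$ is equivariant, and it is continuous because $\dim E<\infty$. The identity
$$\|\iota(t)-\iota(s)\|=\|\iota(s^{-1}t)-\iota(e)\|$$
shows that $\iota$ is left uniformly continuous. So $\iota$ carries a left-invariant mean to an invariant mean on $\operatorname{St}(E,X)$, and Theorem 2.5 applies.

(2) ⇒ (3) is immediate. (3) ⇒ (4) holds because a fixed point of $\sigma\mathbb S_X$ is an invariant mean. (4) ⇒ (1) follows from Lemma 2.6, since an invariant mean vanishes on the left-hand side of its inequality. ∎

## §3. Dynamical corollaries

The first two corollaries extend to all Banach spaces the criteria that [P2] gives for a single unitary representation. In the Hilbert case, an invariant mean on the sphere exists exactly when the representation is amenable in Bekka's sense [P2].

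**Corollary 3.1.** *Let $G$ be a group of linear isometries of a Banach space $X$. The pair $(\mathbb S_X,G)$ has the concentration property if and only if $G$ fixes a non-zero vector or preserves a non-tight mean on $\mathbb S_X$.*

*Proof.* Sufficiency follows from Theorem 2.5. Conversely, a fixed point of $\sigma\mathbb S_X$ is either a non-tight invariant mean or, by Proposition 1.1(b), a fixed unit vector. ∎

**Corollary 3.2.** *The sphere $\mathbb S_X$ has a $G$-invariant mean if and only if $X$ has a non-zero finite-dimensional invariant subspace or $(\mathbb S_X,G)$ has the concentration property.*

*Proof.* Sufficiency is clear, as the isometry group of a finite-dimensional space is compact. For necessity, Theorem 2.5 reduces us to the case of a tight invariant mean $m$.

View $m$ as an invariant Radon measure on $\sigma\mathbb S_X$. Choose finite-dimensional subspaces $V_j$ with $\sum_jm(d_{V_j})<\infty$. Then $p(d_{V_j})\to0$ for almost every $p$. By Proposition 1.1(b), the support of $m$ contains a unit vector $y$.

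For fixed $\varepsilon>0$, the open sets $\{p:p(\|\cdot-gy\|)<\varepsilon\}$, $g\in G$, all have the same positive measure. The sets indexed by $g$ and $h$ are disjoint when $\|gy-hy\|\ge2\varepsilon$. Hence the orbit $Gy$ is totally bounded, and so is every orbit in its closed linear span $Y$. The strong closure of $G|_Y$ is then a compact group, and the Peter–Weyl theorem gives a non-zero finite-dimensional invariant subspace. ∎

A group of bounded operators acts on the sphere by $x\mapsto gx/\|gx\|$. The concentration property for this action is defined as before.

**Corollary 3.3.** *Let $G$ be a locally compact group or a SIN group. Then $G$ is amenable if and only if $(\mathbb S_X,G)$ has the concentration property for every uniformly bounded strongly continuous representation in an infinite-dimensional Banach space $X$.*

*Proof.* The equivalent norm $\sup_g\|gx\|$ is $G$-invariant. Radial projection between the two unit spheres is equivariant and bi-Lipschitz. Now apply Theorem 2.7. ∎

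The direct implication holds for every skew-amenable group, for instance for the finite energy path and loop groups of [P3].

**Example 3.4.** Uniform boundedness cannot be omitted. On the Hilbert sum $\ell_2\oplus\ell_2$, the operators $s(x,y)=(y,x)$ and $t(x,y)=(2x,y/2)$ generate an infinite dihedral group. The Lipschitz function $h(x,y)=\|x\|^2$ maps the sphere equivariantly onto $[0,1]$, where $s$ acts by $h\mapsto1-h$ and $t$ acts by $h\mapsto16h/(1+15h)$. These two maps have no common fixed point, so the Samuel compactification has none either.

**Example 3.5.** Theorem 2.7 fails if $X$ is required to be reflexive. Let $G$ be the group of orientation-preserving homeomorphisms of the circle $\mathbb T=\mathbb R/\mathbb Z$, with the uniform topology.

This group is generated by its point stabilisers, which are copies of $\operatorname{Homeo}_+[0,1]$. By Megrelishvili's theorem [Me], every strongly continuous isometric representation of the latter group in a reflexive space is trivial. The same is then true of $G$, so all these representations have the concentration property.

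However, $G$ is not skew-amenable. For $\varphi\in C(\mathbb T)$ put $f_\varphi(g)=\int_{\mathbb T}\varphi(gt)\,dt$. If $\varphi$ is smooth with total variation $v$, then $\varphi\circ g$ also has total variation $v$. Hence $|f_\varphi(gu)-f_\varphi(g)|\le2\delta v$ whenever $u$ moves all points by at most $\delta<1/2$. By density, every $f_\varphi$ is left uniformly continuous. Since $f_\varphi(hg)=f_{\varphi\circ h}(g)$, a left-invariant mean would give a $G$-invariant probability measure on $\mathbb T$, and there is none.

---

## §4. APPENDIX: proofs of the lemmas

**Proof of Lemma 2.1.** Let $\mathcal A$ be the space of finitely supported signed measures on $M$ of total mass zero, with the norm $\sup\{\nu(f):\operatorname{Lip}f\le1\}$. Each $\ell\in\mathcal A^*$ is integration against the Lipschitz function $x\mapsto\ell(\delta_x-\delta_{x_0})$, where $x_0$ is a base point.

If the lemma fails, the convex set of all tuples $(g\beta-\beta)_{g\in F}$ is at positive distance from $0$ in $\mathcal A^F$. The Hahn–Banach theorem then gives Lipschitz functions $f_g$ and $c>0$ with
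$$\sum_{g\in F}\big(f_g(gx)-f_g(x)\big)\ge c\qquad(x\in M).$$
The $f_g$ are bounded because $M$ is. Applying the invariant mean gives $0\ge c$, a contradiction. ∎

**Proof of Lemma 2.2.** Let $|\cdot|$ be the Euclidean norm whose ball is the ellipsoid of maximal volume in $B_E$. John's theorem [J] provides finitely many vectors $a_j$ with $\|a_j\|=|a_j|=1$ and numbers $c_j>0$ such that
$$\sum_jc_j=n,\qquad\sum_jc_j\langle a_j,y\rangle^2=|y|^2\quad(y\in E).$$
Put $\tau=\frac1n\sum_jc_j\delta_{a_j}$. If $\phi=\langle\cdot,y\rangle$, then $\int\phi^2d\tau=|y|^2/n$. Finally $|y|\le\|\phi\|$, because the ellipsoid lies in $B_E$. ∎

**Proof of Lemma 2.3.** The proof combines three classical tools: the Efron–Stein inequality, the one-dimensional inequality (4) below (see Bobkov and Ledoux [BoL, Lemma 2.1]), and the contraction principle. Put
$$\lambda=\mathbb E\|\xi\|,\qquad w^2=\sup_{\phi\in B_{X^*}}\sum_{i=1}^N\phi(x_i)^2.$$

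*Step 1: the size of the sum.* Write $Z_i=\epsilon_i|Z_i|$. The $\epsilon_i$ are independent random signs, independent of the $|Z_i|$, which are exponential with mean $1$.

Condition on the $x_i$ and the $|Z_i|$, and average over all signs except that of the largest coefficient. Jensen's inequality gives $\lambda\ge\mathbb E\max_i|Z_i|=1+\frac12+\dots+\frac1N$. Averaging over the $|Z_i|$ instead gives the second of the following bounds:
$$\lambda\ge\max(1,\log N),\qquad\lambda\ge\mathbb E\Big\|\sum_i\epsilon_ix_i\Big\|.\tag{3}$$

*Step 2: $\operatorname{Var}f(\xi)\le4\,\mathbb Ew^2$ for every $1$-Lipschitz $f$.* The vector $\xi$ lies in the finite-dimensional span $Y$ of the support of $\mu$. Convolution on $Y$ approximates $f$ uniformly by smooth $1$-Lipschitz functions, so we may assume $f$ is smooth on $Y$. Each derivative $Df(y)$ then extends to an element of $B_{X^*}$.

Let $u\in C^1(\mathbb R)$ have bounded derivative and $u(0)=0$. Integration by parts gives $\int_0^\infty u^2e^{-t}dt=2\int_0^\infty uu'e^{-t}dt$. Using the Cauchy–Schwarz inequality, and treating the negative half-line in the same way, we get
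$$\mathbb E\,u(Z_i)^2\le4\,\mathbb E\,u'(Z_i)^2.\tag{4}$$

The Efron–Stein inequality [BLM, Th. 3.1] bounds the variance of a function of independent variables by the sum of the expected variances in the individual variables. Apply it to the $N$ independent pairs $(Z_i,x_i)$. The vector $\xi_i=\xi-Z_ix_i$ does not depend on the $i$-th pair, and a variance is at most the mean square deviation from any constant. Therefore
$$\operatorname{Var}f(\xi)\le\sum_{i=1}^N\mathbb E\big(f(\xi_i+Z_ix_i)-f(\xi_i)\big)^2.$$
Condition on $\xi_i$ and $x_i$, and apply (4) to $u(t)=f(\xi_i+tx_i)-f(\xi_i)$. This yields
$$\operatorname{Var}f(\xi)\le4\,\mathbb E\sum_{i=1}^N\big(Df(\xi)x_i\big)^2\le4\,\mathbb Ew^2.$$
The last inequality holds because the same functional $Df(\xi)$ occurs in every term.

*Step 3: $\mathbb Ew^2\le1+8\lambda$.* By hypothesis, $\sum_i\mathbb E\phi(x_i)^2\le1$ for every $\phi\in B_{X^*}$. Subtracting these expectations and symmetrising with an independent copy of $(x_i)$ gives
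$$\mathbb Ew^2\le1+2\,\mathbb E\sup_{\phi\in B_{X^*}}\Big|\sum_i\epsilon_i\phi(x_i)^2\Big|.$$
The contraction principle [LT, Th. 4.12] states that for a bounded set $D\subseteq\mathbb R^N$ and a $1$-Lipschitz function $\kappa$ with $\kappa(0)=0$,
$$\mathbb E\sup_{t\in D}\Big|\sum_i\epsilon_i\kappa(t_i)\Big|\le2\,\mathbb E\sup_{t\in D}\Big|\sum_i\epsilon_it_i\Big|.$$
Apply it, conditionally on the $x_i$, with $\kappa(t)=\frac12\min(t^2,1)$ and $D=\{(\phi(x_i))_{i}:\phi\in B_{X^*}\}\subseteq[-1,1]^N$. Together with (3), this gives
$$\mathbb Ew^2\le1+8\,\mathbb E\Big\|\sum_i\epsilon_ix_i\Big\|\le1+8\lambda.$$

*Step 4: conclusion.* Steps 2 and 3 give $\operatorname{Var}f(\xi)\le4+32\lambda\le36\lambda$. Applying this to the $1$-Lipschitz function $y\mapsto\lambda f(y/\lambda)$, we obtain
$$\operatorname{Var}f(\eta)\le\frac{36}\lambda\le\frac{36}{\log N}.$$

For the second assertion, pass from $\eta$ to $g\eta$ by replacing $x_i$ with $gx_i$, one index at a time. With all the other variables fixed, $f$ evaluated at the sum is a $(|Z_i|/\lambda)$-Lipschitz function of the $i$-th vector. Each of the $N$ replacements therefore changes the expectation by at most $\mathbb E|Z_i|\,W(g\mu,\mu)/\lambda\le W(g\mu,\mu)$. ∎

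**Proof of Lemma 2.4.** Let $n\ge2$ and $\bar x\in\mathbb S_X^n$. Put $\rho=\rho_{n-1}(x_1,\dots,x_{n-1})$ and $t=d_V(x_n)$, where $V=\operatorname{span}(x_1,\dots,x_{n-1})$. Both numbers lie in $[0,1]$. We claim that
$$\rho_n(\bar x)\ge\rho t/3.$$
We may assume $\rho,t>0$. For $y=T_{\bar x}a$ we have $|a_n|\le\|y\|/t$ and
$$\rho\sum_{i<n}|a_i|\le\|y\|+|a_n|\le2\|y\|/t.$$
Thus $\|a\|_1\le3\|y\|/(\rho t)$, which proves the claim.

Applying $m$ in the last variable and then $m^{n-1}$ gives $m^n(\rho_n)\ge\frac13\theta(m)\,m^{n-1}(\rho_{n-1})$. Since $\rho_1=1$, we conclude that $m^n(\rho_n)\ge(\theta(m)/3)^{n-1}>0$. ∎

**Proof of Lemma 2.6.** We begin with Dixmier's criterion. Consider the finite sums of functions $f(g\,\cdot)-f$, with $f$ bounded and left uniformly continuous. If each such sum had non-negative supremum, the Hahn–Banach theorem would produce a left-invariant mean. So some sum has negative supremum.

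After rescaling and adding constants, we obtain $g_1,\dots,g_r\in G$ and left uniformly continuous functions $f_1,\dots,f_r\colon G\to[0,K]$ such that
$$u:=\sum_{j=1}^rf_j(g_j\,\cdot)\ \ge\ 1+\sum_{j=1}^rf_j.$$
Put $f_0=1$ and $w_j=f_j/u$ for $0\le j\le r$. The $w_j$ are non-negative and left uniformly continuous, and $\sum_jw_j\le1$.

*The space.* Let $C=2r(r+1)(K+1)$ and define
$$d(s,t)=C\max_\psi\,\sup_{g\in G}|\psi(gs)-\psi(gt)|,$$
where $\psi$ runs over the $f_j$ and the $w_j$. This is a continuous left-invariant pseudometric on $G$. All left translates of the $f_j$ and $w_j$ are $(1/C)$-Lipschitz for $d$.

Let $\mathcal B$ be the set of functions $\varphi\colon G\to[-1,1]$ that are $1$-Lipschitz for $d$. For finitely supported $x\colon G\to\mathbb R$ put
$$\langle\varphi,x\rangle=\sum_s\varphi(s)x(s),\qquad\|x\|=\sup_{\varphi\in\mathcal B}\langle\varphi,x\rangle.$$
Let $X$ be the Banach space obtained by factoring out the null vectors and completing. It is non-zero, since $\|\delta_e\|=1$.

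The rule $g\delta_s=\delta_{gs}$ defines an isometric representation in $X$. It is strongly continuous because $\|g\delta_s-\delta_s\|\le d(gs,s)$.

Multiplication by a bounded $d$-Lipschitz function $f$ is an operator on $X$ of norm at most $\|f\|_\infty+\operatorname{Lip}f$, and $f\cdot(gx)=g\big(f(g\,\cdot)\,x\big)$. In particular, the functions $H_j(x)=\|f_jx\|$, $1\le j\le r$, are Lipschitz and satisfy
$$H_j(x)\le(K+1)\|x\|,\qquad H_j(g_jx)=\|f_j(g_j\,\cdot)\,x\|.$$

*The inequality.* Put $\alpha=(r+1)/C$. Given $\varphi_0,\dots,\varphi_r\in\mathcal B$, let $\varphi=\sum_{j=0}^rw_j\varphi_j$. Then $|\varphi|\le1$ and
$$|\varphi(s)-\varphi(t)|\le\sum_jw_j(s)\,|\varphi_j(s)-\varphi_j(t)|+\sum_j|w_j(s)-w_j(t)|\le(1+\alpha)\,d(s,t).$$
Hence, for finitely supported $x$,
$$\sum_{j=0}^r\langle\varphi_j,f_jx\rangle=\langle\varphi,ux\rangle\le(1+\alpha)\|ux\|.$$
Take the supremum over each $\varphi_j$ separately, and use the triangle inequality in the definition of $u$. This gives
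$$\|x\|+\sum_{j=1}^rH_j(x)\le(1+\alpha)\sum_{j=1}^rH_j(g_jx)\le\sum_{j=1}^rH_j(g_jx)+\alpha r(K+1)\|x\|.$$
By continuity the same holds for all $x\in X$. Since $\alpha r(K+1)=\frac12$, this is the inequality of the lemma.

That inequality rules out an invariant mean on $\mathbb S_X$. The sphere of a non-zero finite-dimensional space always has one, so $X$ is infinite-dimensional. ∎
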